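\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcounter{para}
\newcommand{\p}[1]{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.\ #1}\ }
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Sec}{\mathfrak S}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On local combinatorial formulas for characteristic classes
of triangulated manifold bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mn\"ev and Sharygin expressed the powers of the Chern class of a triangulated
circle bundle through the expected parity of a necklace. We extend their theorem
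to triangulated bundles whose fiber is any closed oriented PL manifold. We obtain
local formulas for all tautological classes $\kappa_\gamma$,
$\gamma\in\Q[e,p_1,p_2,\dots]$, and for all polynomials in the Euler and
Pontryagin classes of a sphere bundle. The formulas are built from Thom cocycles,
combinatorial curvature and, where Pontryagin classes occur, Gaifullin's functions
of links. For surface bundles these functions are not needed: every
Miller--Morita--Mumford class is a curvature-weighted sum of expected Pfaffians of
crossing numbers. At the pole of a suspended circle bundle the Pfaffian formula
becomes the parity formula.
\end{abstract}

\tableofcontents

\section{Introduction}

\p{}
A triangulated bundle is glued from its restrictions to the simplices of the base.
A local formula computes a characteristic cocycle from these pieces one at a time,
without knowing how they are glued. For a circle bundle the piece over a
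$2h$-simplex is encoded by a necklace $\mathcal N$ with beads of $2h+1$ colors.
Pick a random bead of each color, and let $P(\mathcal N)$ be the expected sign of
the resulting permutation. The main theorem of Mn\"ev and Sharygin \cite{MS} says
that
\begin{equation}\label{parity}
(-1)^h\frac{h!}{(2h)!}\,P(\mathcal N)
\end{equation}
is a local formula for $c_1^h$. An equivalent computation was made by Igusa
\cite{Ig}, who used it to write the Miller--Morita--Mumford classes of families of
ribbon graphs.

\p{}
The circle case has been developed in \cite{M1,M3} and, for Stiefel--Whitney
classes, in \cite{Po}. For fibers of higher dimension, the strongest results we
know are the local formulas of Mn\"ev \cite{M2} and Panina \cite{Pa}. They treat
one type of fiber, the sphere, and one class, the Euler class.

There is a parallel theory for the tangent bundle of a single triangulated
manifold. Levitt and Rourke \cite{LR} proved that its rational Pontryagin classes
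are local, and Gaifullin \cite{G1,G2} expressed them by explicit functions of
links. These results do not directly apply to the piece of a bundle over a
simplex, which is a manifold with corners.

\p{}
We remove the restrictions both on the fiber and on the class.
Theorem~\ref{main} gives local formulas for all tautological classes of bundles
with any closed oriented fiber. It also gives them for all polynomials in the
Euler and Pontryagin classes of sphere bundles. The Pontryagin part takes
Gaifullin's functions as input.

For surface bundles Theorem~\ref{surf} gives a closed formula which needs no such
input. It covers all Miller--Morita--Mumford classes and the powers of $p_1$ of an
$S^2$-bundle. It contains (\ref{parity}), with its sign and constant, as a special
case.

\p{}
Several ideas are borrowed. Averaging over beads and Pfaffians of constant
$2$-forms come from \cite{Ig,MS}, and the use of least-norm solutions from
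\cite{M2,Pa}. Curvature as an expected index goes back to Banchoff \cite{Ba}; our
fiberwise version is a simplicial form of the Becker--Gottlieb transfer \cite{BG}.
Curvature-type weights also occur in \cite{Ig} and in the formula of Gaifullin and
Gorodkov for $p_1$ of a manifold \cite{GG}. The resolution of a cycle by
involutions in \S\ref{resol} is Gaifullin's \cite{G2,G3}.

\p{Plan.}
Section~\ref{setup} fixes the setting. Section~\ref{data} attaches local data to
a bundle over a simplex. Section~\ref{formulas} states the theorems.
Section~\ref{geometry} identifies two cycles in the total space with the duals of
the vertical Pontryagin and Euler classes. Section~\ref{algebra} contains the
Pfaffian computation. The proofs are completed in Section~\ref{proof}, and
Section~\ref{notes} discusses the scope of the results.

\section{Local simplicial formulas for manifold bundles}\label{setup}

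\p{Simplicial manifold bundles.}
Complexes are finite and are identified with their realizations. Coefficients are
rational. The base $B$ is locally ordered, that is, the vertices of each simplex
are ordered compatibly with faces. For a simplicial map $\pi\colon E\to B$ and a
subcomplex $B'\subset B$ put $E_{B'}=\pi^{-1}(B')$.

We call $\pi$ a \emph{simplicial $n$-manifold bundle}, $n\ge1$, if it is a
topological fiber bundle with closed, continuously oriented $n$-manifolds as
fibers, and $E_\sigma$ is a combinatorial manifold for every simplex $\sigma$.
Every triangulation of an oriented PL bundle of closed manifolds has these
properties. The map $E_\sigma\to\sigma$ is an \emph{elementary bundle}.

We orient $E_\sigma$ as the product of $\sigma$ and the fiber. Its boundary is
$E_{\partial\sigma}$. For a cycle $z=\sum z_\sigma\sigma$ put
$[E_z]=\sum z_\sigma[E_\sigma]$. Integration along the fiber is given by
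$\la\pi_!u,z\ra=\la u,[E_z]\ra$.

\p{Classes and local formulas.}
The vertical tangent microbundle $T$ is $E\to E\times_BE\to E$. It has an Euler
class $e$, which vanishes rationally for odd $n$, and rational Pontryagin classes
$p_j$. A homogeneous polynomial $\gamma$ in $e,p_1,p_2,\dots$ defines the
\emph{tautological class} $\kappa_\gamma=\pi_!\gamma(T)$; see \cite{ERW}. For
$n=2$ the classes $\kappa_{e^{h+1}}$ are the Miller--Morita--Mumford classes. For
an oriented $S^{n-1}$-bundle $\xi$, we write $\gamma(\xi)$ for the class of the
associated $\mathbb R^n$-bundle of open cones.

A \emph{local formula} for a class of degree $k$ is a rational function on
isomorphism classes of oriented elementary bundles over the ordered $k$-simplex
whose values form, for every bundle, a cocycle representing the class. Applying
this to bundles over a $(k+1)$-simplex, we see that the function is a universal
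cocycle, as required in \cite{MS}.

\p{Generic fiber and $0$-sections.}
Call the vertices of $\sigma$ colors. A simplex $\tau$ with $\pi\tau=\sigma$ is
the join of its parts $\tau_i\subset E_i$, $i\in\sigma$. The products
$\prod_i\tau_i$ form a cell complex $F_\sigma$, the \emph{generic fiber}. The map
\[
\sigma\times F_\sigma\to E_\sigma,\qquad (t,(y_i))\mapsto\textstyle\sum t_iy_i,
\]
is cellular and is a homeomorphism over the interior of $\sigma$. We write
$\sigma\times a$ for the oriented simplex corresponding to an oriented cell $a$.
Forgetting colors gives projections $\pr\colon F_\sigma\to F_\rho$ for
$\rho\subset\sigma$, and
\begin{equation}\label{bd}
\partial(\sigma\times a)=\sum_l(-1)^l\,\partial_l\sigma\times\pr_*a
+(-1)^{\dim\sigma}\sigma\times\partial a .
\end{equation}

A \emph{$0$-section} over $\sigma$ is a simplex $x$ which $\pi$ maps bijectively
onto $\sigma$. It is the same as a vertex of $F_\sigma$, and it inherits an order
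from $\sigma$. Its face over $\rho$ is denoted by $x_\rho$. The $0$-sections over
all simplices form a subcomplex $\Sec\subset E$.

\p{Link formulas.}\label{link}
Let $f$ be a rational function on isomorphism classes of oriented combinatorial
$(d-1)$-spheres with $f(-L)=-f(L)$. For a closed oriented combinatorial manifold
$X$ put
\[
f_\sharp X=\sum_{\operatorname{codim}\tau=d}f(\lk\tau)\,\tau,
\]
where $\tau*\lk\tau$ is oriented as $X$. We use the following result.

\begin{quote}
\emph{(Gaifullin \cite{G1}, improving \cite{LR}.)} For every homogeneous
$c\in\Q[p_1,p_2,\dots]$ of degree $d>0$ there is an $f$ such that, for all $X$,
the chain $f_\sharp X$ is a cycle representing $c(X)\frown[X]$.
\end{quote}

We call such an $f$ a \emph{link formula} for $c$. Explicit link formulas are
given in \cite{G1} for $p_1$ and in \cite{G2} for every $c$. Taking for $X$ a
$d$-sphere $L$, we get
\begin{equation}\label{rel}
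\sum_{v\in L}f(\lk(v,L))=0 .
\end{equation}

Call a sphere \emph{symmetric} if it has an orientation-reversing automorphism.
Every $f$ vanishes on symmetric spheres. A join with a symmetric factor is
symmetric. So is the barycentrically subdivided boundary of a product of simplices
of positive total dimension.

\section{Elementary bundles and their local data}\label{data}

\subsection{Fibers of any dimension}

\p{Thom cocycles.}
Let $x$ be a $0$-section over $\sigma$. A simplex of $E$, or the corresponding
cell of a generic fiber, \emph{touches} $x$ if it shares a vertex with $x$. For a
subcomplex $B'\subset\sigma$ let $C_x(B')$ be the complex of cochains of $E_{B'}$
supported on simplices touching $x$. Let $C_x(\sigma,\partial\sigma)$ be the
kernel of the restriction $C_x(\sigma)\to C_x(\partial\sigma)$.

The subcomplex $x\cap E_{B'}$ is full, so the simplices not touching $x$ form a
deformation retract of $E_{B'}\setminus x$. The Thom isomorphism therefore gives
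\begin{equation}\label{thom}
H^*C_x(B')\cong H^{*-n}(B'),\qquad
H^*C_x(\sigma,\partial\sigma)\cong H^{*-n}(\sigma,\partial\sigma).
\end{equation}
An $n$-cocycle of $C_x(B')$ represents the Thom class if and only if it has
value $1$ on $[E_i]$ for every vertex $i$ of $B'$.

A \emph{Thom rule} assigns to every elementary bundle with a $0$-section $x$ a
cocycle $U_x\in C^n_x(\sigma)$ representing the Thom class. The assignment must be
invariant under isomorphisms and satisfy $U_x|_{E_\rho}=U_{x_\rho}$.

\begin{lemma}\label{ext}
A Thom rule given for $\dim x<k$, where $k\ge1$, extends to $\dim x=k$ by
\[
U_x=\tilde U-D^+\delta\tilde U .
\]
Here $\tilde U$ equals $U_{x_\rho}$ on $E_\rho$ for every proper face $\rho$ and
is zero elsewhere, $D$ is the matrix of
$\delta\colon C^n_x(\sigma,\partial\sigma)\to C^{n+1}_x(\sigma,\partial\sigma)$,
and $D^+$ is its Moore--Penrose inverse.
\end{lemma}

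\begin{proof}
Choose any Thom cocycle $U'\in C^n_x(\sigma)$. The restrictions of $\tilde U$ and
$U'$ to $E_{\partial\sigma}$ are Thom cocycles, so their difference is $\delta b$
for some $b\in C_x(\partial\sigma)$. Extend $b$ by zero. Then
$u=\tilde U-U'-\delta b$ lies in $C_x(\sigma,\partial\sigma)$ and solves
$Du=\delta\tilde U$. The vector $D^+\delta\tilde U$ is the unique shortest
solution of this equation. It is rational and invariant under isomorphisms.
\end{proof}

For a vertex $v\in E_i$ let $U_v$ be the uniform probability distribution on the
positively oriented $n$-simplices of $E_i$ containing $v$. Lemma~\ref{ext} extends
this to a canonical Thom rule.

\p{Curvature.}
The \emph{curvature} of a $0$-section $x$ over $\sigma$ is
\[
K(x)=\sum_{a\ni x}\frac{(-1)^{\dim a}}{\#\{\text{vertices of }a\}},
\]
where $a$ runs over the cells of $F_\sigma$ having $x$ as a vertex.

\p{Closed links.}
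Links of boundary simplices of $E_\sigma$ are balls. We close them up as follows.
Add a new vertex $[\rho]$ for each nonempty proper face $\rho$ of $\sigma$. Let
$\widehat E_\sigma$ consist of $E_\sigma$ and the simplices
\[
\alpha*[\rho_1]*\dots*[\rho_r],\qquad
\rho_1\subsetneq\dots\subsetneq\rho_r\subsetneq\sigma,\quad
\alpha\in E_{\rho_1}\text{ or }\alpha=\emptyset .
\]

For a finite set $I$ let $\Lambda(I)$ consist of the subsets of $I$ and the
simplices $\beta*[J_1]*\dots*[J_r]$ with
$\beta\subseteq J_1\subsetneq\dots\subsetneq J_r\subsetneq I$, where $J_1$ may be
empty. This is the boundary of a cross-polytope with opposite facets $I$ and $I'$,
in which $I'$ is subdivided barycentrically: $[J]$ is the barycenter of
$(I\setminus J)'$. So $\Lambda(I)$ is a combinatorial sphere. It is symmetric if
$I\ne\emptyset$. Indeed, it is $S^0$ for $|I|=1$, and otherwise a transposition of
$I$ acts as a reflection.

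\begin{lemma}\label{closed}
For every nonempty simplex $\tau$ of $E_\sigma$ the link
$\lk(\tau,\widehat E_\sigma)$ is a combinatorial sphere of the same dimension as
$\lk(\tau,E_\sigma)$.
\end{lemma}

\begin{proof}
Put $I=\sigma\setminus\pi\tau$ and $L_J=\lk(\tau,E_{\pi\tau\cup J})$ for
$J\subseteq I$. Then $L_\emptyset$ is a sphere, possibly empty. For
$J\ne\emptyset$, the complex $L_J$ is a ball with boundary
$\bigcup_{J'\subsetneq J}L_{J'}$. Also $L_J\cap L_{J'}=L_{J\cap J'}$. The joins
$L_\emptyset*J$ have the same properties. Extending conically by induction on
$|J|$, we get a PL homeomorphism $L_I\to L_\emptyset*I$ taking each $L_J$ onto
$L_\emptyset*J$. Sending $[\pi\tau\cup J]$ to $[J]$ extends it by joins to a PL
homeomorphism $\lk(\tau,\widehat E_\sigma)\to L_\emptyset*\Lambda(I)$.
\end{proof}

Orient this sphere as $\lk(\tau,E_\sigma)$. For a link formula $f$ of degree $d$
define a chain of $E_\sigma$ by
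\[
Z_f(\sigma)=\sum_{\tau\subset E_\sigma,\ \operatorname{codim}\tau=d}
f\bigl(\lk(\tau,\widehat E_\sigma)\bigr)\,\tau ,
\]
and extend $Z_f$ linearly to chains of $B$.

\p{Suspension.}
Let $\pi\colon E\to B$ triangulate an oriented PL $S^{n-1}$-bundle $\xi$,
$n\ge2$. Take two copies $B^\pm$ of $B$. Let $C^\pm$ consist of the simplices
$\tau*\rho^\pm$, with $\tau\in E$ and $\rho\in B$ possibly empty, such that
$\pi\tau\cup\rho$ is a simplex in which $i\le j$ for all $i\in\pi\tau$ and
$j\in\rho$. Put $\Sigma E=C^+\cup_EC^-$. It projects simplicially to $B$. The
$0$-section $\sigma^+$ is the \emph{pole} over $\sigma$.

\begin{lemma}\label{susp}
The map $\Sigma E\to B$ is a simplicial $n$-manifold bundle. If its fibers are
oriented so that those of $E$ bound those of $C^+$, then
$\gamma(T)|_{B^+}=\gamma(\xi)$ for all $\gamma$.
\end{lemma}

\begin{proof}
Take a point of $C^+$ over $t\in B$. Let $r$ be its total barycentric weight on
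the vertices of $E$. By the order condition, its weight on $E_i$ is
\[
r_i=\min\Bigl(t_i,\ \max\bigl(0,\ r-\textstyle\sum_{j<i}t_j\bigr)\Bigr).
\]
Thus $C^+\setminus B^+$ is the pullback of $E$ under the map
$B\times(0,1]\to B$, $(t,r)\mapsto(r_i/r)_i$, which is the identity at $r=1$. By
homotopy invariance it is isomorphic to $E\times(0,1]$ over $B\times(0,1]$,
identically at $r=1$. Adding the level $r=0$ identifies $C^+$ with the fiberwise
cone on $E$. This proves local triviality and the statement about classes.

Let $k$ be the last vertex of $\sigma$ and $\sigma'$ the opposite facet. Then
$C^+_\sigma=k^+*(E_\sigma\cup C^+_{\sigma'})$. We claim that $C^+_\sigma$ is a PL
ball with $E_\sigma$ in its boundary. If $\sigma$ is a vertex, it is the cone on a
PL sphere. Otherwise $E_\sigma$ is PL homeomorphic to $E_{\sigma'}\times[0,1]$ and
is attached to the ball $C^+_{\sigma'}$ along $E_{\sigma'}\times0$. Attaching such
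a collar to a ball gives a ball, and the claim follows by induction. So
$(\Sigma E)_\sigma$ consists of two balls glued along a codimension zero
submanifold of their boundaries, and it is a PL manifold.
\end{proof}

\subsection{Surfaces: beads, routes and rays}

Let $n=2$. Then $F_\sigma$ is an oriented surface tiled by triangles and squares,
and
\[
K(x)=1-\tfrac16\#\{\text{triangles at }x\}-\tfrac14\#\{\text{squares at }x\}.
\]

\p{Beads and routes.}
A \emph{bead} at a vertex $v\in E_i$ is a triangle of $E_i$ containing $v$. Let
$x=vw$ be a $0$-section over an edge $ij$. The cells dual to those cells of
$F_{ij}$ that touch $x$ form a subcomplex $D_x$ of the dual tiling. A bead at $v$
or at $w$ is a boundary triangle of the $3$-manifold $E_{ij}$. It lies in exactly
one tetrahedron, and so determines a vertex of $D_x$.

\begin{lemma}
The complex $D_x$ is a closed disc.
\end{lemma}

\begin{proof}
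A cell touches $x$ if and only if one of its vertices does. Hence $D_x$ is a union
of dual $2$-cells. In each triangle or square the corners touching $x$ are
consecutive: in a square they fill one side or two adjacent sides, if there are
any. So $D_x$ has no pinch points and is a compact oriented surface. Its cellular
chain complex is $C_x^{3-*}(ij,\partial(ij))$. By (\ref{thom}) it has the homology
of a point.
\end{proof}

Given beads $b$ at $v$ and $b'$ at $w$, define a random edge path in $D_x$ from
$b$ to $b'$, called a \emph{route}. Join each of the two beads to the circle
$\partial D_x$ by a uniformly chosen shortest path. If the two endpoints differ,
connect them by one of the two arcs of $\partial D_x$, chosen by a fair coin.

\p{Rays and the crossing matrix.}
A \emph{ray} at a $0$-section $x=(v_0,\dots,v_k)$ over $\sigma$ is an edge path
in $F_\sigma$ from $x$ to a vertex not touching $x$. Rays exist. Otherwise the
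indicator function of the component of $x$ would be a nonzero cocycle of
$C_x(\sigma,\partial\sigma)$ in its lowest degree $k$, contrary to (\ref{thom}).

Fix a ray. Choose beads $b_i$ at $v_i$ uniformly and independently. Then,
independently for each $i<j$, choose a route from $b_i$ to $b_j$. Let $A_{ij}$ be
the signed number of times this route crosses the projection of the ray to
$F_{ij}$. A crossing from the right of the ray to its left counts as $+1$. With
$A_{ji}=-A_{ij}$ we obtain a random skew-symmetric integer matrix $A(x)$, the
\emph{crossing matrix}.

\section{The local formulas}\label{formulas}

\subsection{Tautological classes and classes of sphere bundles}

\begin{theorem}\label{main}
Fix a Thom rule for simplicial $n$-manifold bundles. Let $f$ be a link formula
for a polynomial $c\in\Q[p_1,p_2,\dots]$ of degree $d>0$.
\begin{enumerate}
\item[(a)] The cochains
\[
\mathbf e(x)=\la U_x,x\ra\quad(\dim x=n),\qquad
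\mathbf c(x)=\la U_x,Z_f(\pi x)\ra\quad(\dim x=d)
\]
are cocycles of $\Sec$ representing $e(T)|_\Sec$ and $c(T)|_\Sec$. Hence, for every
homogeneous polynomial $\gamma$ in $e,p_1,p_2,\dots$, cup products give a cocycle
$\boldsymbol\gamma$ representing $\gamma(T)|_\Sec$ whose value on $x$ depends only
on the elementary bundle $E_{\pi x}$ with its $0$-section $x$.

\item[(b)] The function
\[
\sigma\mapsto\sum_{v\text{ a vertex of }E_\sigma}
f\bigl(\lk(v,\widehat E_\sigma)\bigr),\qquad\dim\sigma=d-n,
\]
is a local formula for $\kappa_c$. For even $n$, the function
\[
\sigma\mapsto\sum_{x\text{ a $0$-section over }\sigma}K(x)\,\boldsymbol\gamma(x),
\qquad\dim\sigma=\deg\gamma,
\]
is a local formula for $\kappa_{e\gamma}$.

\item[(c)] For triangulated oriented PL $S^{n-1}$-bundles $\xi$, $n\ge2$, the
function $\sigma\mapsto\boldsymbol\gamma(\sigma^+)$, computed in the suspension,
is a local formula for $\gamma(\xi)$.
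\end{enumerate}
\end{theorem}

Every polynomial of positive degree has the form $c+e\gamma$, and
$\kappa_{e\gamma}=0$ for odd $n$. So (b) covers all tautological classes.

\subsection{Expected Pfaffians and surface bundles}

For a skew-symmetric matrix $A$ with indices $0,\dots,2h$ put
\[
\Pf^\circ A=\sum_{j=0}^{2h}(-1)^j\Pf A_{\hat\jmath},
\]
where $A_{\hat\jmath}$ is $A$ without its $j$-th row and column.

\begin{theorem}\label{surf}
Let $n=2$ and $h\ge1$.
\begin{enumerate}
\item[(a)] For a $0$-section $x$ of dimension $2h$ the number
\[
\mathbf e_h(x)=\frac{2^h\,h!}{(2h)!}\ \Ex\,\Pf^\circ A(x)
\]
does not depend on the ray. The cochain $\mathbf e_h$ is a cocycle representing
$e(T)^h|_\Sec$.

\item[(b)] The function
\[
\sigma\mapsto\frac{2^h\,h!}{(2h)!}
\sum_{x\text{ a $0$-section over }\sigma}K(x)\ \Ex\,\Pf^\circ A(x),
\qquad\dim\sigma=2h,
\]
is a local formula for the Miller--Morita--Mumford class $\kappa_{e^{h+1}}$.

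\item[(c)] In the suspension of a circle bundle with necklace $\mathcal N$ over
a $2h$-simplex $\sigma$,
\[
\mathbf e_h(\sigma^+)=(-1)^h\frac{h!}{(2h)!}\,P(\mathcal N).
\]
\end{enumerate}
\end{theorem}

By Lemma~\ref{susp}, parts (a) and (c) imply the theorem of \cite{MS}.

\section{Geometric cycles in the total space}\label{geometry}

\subsection{The Pontryagin cycle}

\p{Link formulas on products of simplices.}
Let $X$ be a polytopal complex whose cells are products of simplices. The link of
a cell is the poset of cells properly containing it. Call $X$ a \emph{prism
manifold} if it is pure and all its links are face posets of combinatorial
spheres. Its barycentric subdivision $X'$ is then a closed combinatorial manifold.
For oriented $X$ the chain $f_\sharp X$ is defined as in \S\ref{link}. The next
lemma is close to the treatment of barycentric subdivision in \cite{G2}; we
include a proof.

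\begin{lemma}\label{prism}
If $X$ is an oriented prism manifold and $f$ is a link formula for $c$, then
$f_\sharp X$ is a cycle representing $c(X)\frown[X]$.
\end{lemma}

\begin{proof}
We decompose $W=X\times[-1,1]$ into cells. In the lower half use the product
cells. In the upper half subdivide each $a\times[0,1]$, in order of increasing
dimension, as a cone from the barycenter $[a]$ of $a\times1$. The cells of the
upper half are
\[
a*[a_1]*\dots*[a_r],\qquad a\subseteq a_1\subsetneq\dots\subsetneq a_r,
\]
where $a$ lies at level $0$ and may be empty. The bottom of $W$ is $X$ and the top
is $X'$.

The cells containing a given interior cell arise by enlarging $a$ and by adding
vertices $[a_i]$ or the factor $[-1,0]$. So its link is a simplicial complex, and
it is a combinatorial sphere because $W$ is a PL manifold. Put
$Q=\sum f(\lk b)\,b$, summed over the interior cells $b$ of codimension $d$. We
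compute the coefficients of $\partial Q$.

At an interior cell the coefficient is zero by (\ref{rel}). A bottom cell
$a\times\{-1\}$ is a facet of a single interior cell, whose link is $\lk(a,X)$.

A top cell $b=[a_1]*\dots*[a_r]$ has link $(\partial a_1)'*R$ in $X'$, where $R$
accounts for the ways to extend the chain above $a_1$. The interior cells with
facet $b$ are the cells $v*b$, with $v$ a vertex of $a_1$. Their links are
$\Lambda(I_v)*R$, where $I_v$ is the set of edges of $a_1$ at $v$. If $a_1$ is a
vertex, there is one such cell, and its link is $R=\lk(b,X')$. If $\dim a_1>0$,
then $\lk(b,X')$ and all the spheres $\Lambda(I_v)*R$ are symmetric, and $f$
vanishes on them.

Thus $\partial Q=\pm(f_\sharp X'-f_\sharp X)$, the two chains being placed at the
two ends of $W$. The lemma follows from \S\ref{link} applied to $X'$.
\end{proof}

\p{Resolution of a cycle of the base.}\label{resol}
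Let $z=\sum z_\sigma\sigma\ne0$ be an integer $k$-cycle of $B$, and put
$[k]=\{0,\dots,k\}$. Let $O$ be the set containing $|z_\sigma|$ copies of each
bijection $s\colon[k]\to\sigma$, for all $\sigma$. Let $\varepsilon(s)$ be the
sign of the coefficient of the oriented simplex $(s_0,\dots,s_k)$ in $z$. Then
\[
\sum_{s\in O}\varepsilon(s)\,(s_0,\dots,s_k)=(k+1)!\,z .
\]

Let $\Omega$ be the set of nonempty proper subsets of $[k]$. For
$\omega\in\Omega$, the elements of $O$ with a prescribed restriction to $\omega$
have total sign zero. For $|\omega|=k$ this is the equation $\partial z=0$, and
the other cases follow by summation. So the set $\mathcal I_\omega$ of
sign-reversing involutions of $O$ which preserve the restriction to $\omega$ is
nonempty. Put
\[
V=O\times\prod_{\omega\in\Omega}\mathcal I_\omega\times(\Z/2)^\Omega,\qquad
\Phi_\omega(s,\lambda,g)=(\lambda_\omega s,\ \lambda',\ g+1_\omega),
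\]
where $\lambda'_\beta=\lambda_\omega\lambda_\beta\lambda_\omega$ for
$\beta\subseteq\omega$, and $\lambda'_\beta=\lambda_\beta$ otherwise.

Each $\Phi_\omega$ is an involution of $V$. For $\eta\subsetneq\omega$ the
involutions $\Phi_\eta$ and $\Phi_\omega$ commute. Indeed, both composites send
$s$ to $\lambda_\omega\lambda_\eta s$. Both conjugate $\lambda_\beta$ by
$\lambda_\omega\lambda_\eta$ for $\beta\subseteq\eta$, and by $\lambda_\omega$ for
the other $\beta\subseteq\omega$.

A point $(s,\lambda,g)$ and a chain $\omega_1\subsetneq\dots\subsetneq\omega_r$ in
$\Omega$ therefore determine an $r$-cube $\square$, whose vertices form the orbit
of the point under $\Phi_{\omega_1},\dots,\Phi_{\omega_r}$. The coordinate $g$
ensures that the orbit is free and that two cubes with a common vertex meet in a
face. So the cubes form a cubical complex $\mathcal C$.

The simplex $\rho(\square)=s(\omega_1)$ is the same for all vertices of
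$\square$. For $r=0$ put $\rho(\square)=s([k])$. This simplex can only grow when
$\square$ is replaced by a face. Hence we have subcomplexes
\[
M=\bigcup_\square\rho(\square)\times\square\ \subset B\times\mathcal C,\qquad
X=\bigcup_\square E_{\rho(\square)}\times\square\ \subset E\times\mathcal C .
\]
Let $q\colon M\to B$ and $\tilde q\colon X\to E$ be the projections. By
construction $X\to M$ is the pullback of $\pi$ under $q$.

\begin{prop}\label{pont}
Let $f$ be a link formula for $c$. For every cycle $z$ of $B$, the chain $Z_f(z)$
is a cycle of $E$ representing $c(T)\frown[E_z]$.
\end{prop}

\begin{proof}
We may assume that $z$ is integer and nonzero, and use $M$ and $X$.

\emph{Links.} Take a cell $\alpha\times\square$ of $X$ and a vertex
$(s,\lambda,g)$ of $\square$, and put $\sigma=s([k])$. The cubes at this vertex
correspond bijectively to chains in $\Omega$, that is, to chains of proper faces
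of $\sigma$. Therefore
\begin{equation}\label{links}
\lk(\alpha\times\square,X)\cong
\lk\bigl(\alpha*[s(\omega_1)]*\dots*[s(\omega_r)],\ \widehat E_\sigma\bigr).
\end{equation}
By Lemma~\ref{closed}, $X$ is a prism manifold of dimension $n+k$.

In the same way, the link of a cell $\alpha\times\square$ of $M$ is the join of
$\Lambda(\rho(\square)\setminus\alpha)$ and the subdivided boundaries of the
simplices $\omega_2\setminus\omega_1,\dots,[k]\setminus\omega_r$. So $M$ is a prism
manifold, and all its nonempty links are symmetric.

\emph{Orientation.} Cut all cubes along their midplanes. This divides $M$ into
chambers indexed by $V$. The bijection $s$ identifies each chamber with the same
polyhedron
\[
\Pi=\Delta^{[k]}\cup\bigcup\Delta^{\omega_1}\times
[0,\tfrac12]^{\{\omega_1,\dots,\omega_r\}}.
\]
Two chambers related by $\Phi_\omega$ are glued by the identity map of the wall on
which the coordinate $\omega$ equals $\frac12$. The interior of a chamber
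deformation retracts to its simplex, so it is orientable. Orient it by
$\varepsilon(s)(s_0,\dots,s_k)$. These orientations agree across the walls,
because $\Phi_\omega$ reverses $\varepsilon$. This orients $M$, and hence $X$.

\emph{Classes.} All nonempty links of $M$ are symmetric, so Lemma~\ref{prism}
shows that all rational Pontryagin classes of $M$ vanish. The tangent microbundle
of $X$ is stably the sum of $\tilde q^*T$ and the pullback of the tangent
microbundle of $M$ (see \cite{ERW}). Thus $c(X)=\tilde q^*c(T)$. By
Lemma~\ref{prism} again, $f_\sharp X$ is a cycle representing
$\tilde q^*c(T)\frown[X]$.

The map $\tilde q$ lowers the dimension of every cell with $r>0$. For $r=0$ the
link (\ref{links}) is $\lk(\alpha,\widehat E_\sigma)$. With
$N=(k+1)!\,|V|/|O|$ we obtain equalities of chains
\[
\tilde q_*f_\sharp X=N\,Z_f(z),\qquad \tilde q_*[X]=N\,[E_z].
\]
The proposition follows from the naturality of the cap product.
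\end{proof}

\subsection{The Euler cycle}

\begin{prop}\label{euler}
Let $n$ be even and let $z$ be a $k$-cycle of $B$. Then
\[
\sum_\sigma z_\sigma\sum_{x\text{ a $0$-section over }\sigma}K(x)\,x
\]
is a cycle of $\Sec$ whose class in $E$ is $e(T)\frown[E_z]$.
\end{prop}

\begin{proof}
We may replace $B$ by its $k$-skeleton, so that $\dim\Sec\le k$. Assign the
weights $w_v=1,2,4,\dots$ to the vertices of $E$ in some order. Define
$\phi_i\colon E_i\to E_i$ and $\phi\colon E\to E$ by
\[
\phi_i\Bigl(\sum_v u_vv\Bigr)=\frac{\sum_v u_vw_v\,v}{\sum_v u_vw_v},\qquad
\phi\Bigl(\sum_i t_iy_i\Bigr)=\sum_i t_i\,\phi_i(y_i).
\]
The map $\phi$ preserves all simplices and all fibers, so it is fiberwise
homotopic to the identity. Its fixed set is $\Sec$. Over the interior of $\sigma$
it has the form $\mathrm{id}\times\phi_\sigma$, and the fixed points of
$\phi_\sigma\colon F_\sigma\to F_\sigma$ are the vertices $x$. Let $\ind(x)$ be
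their fixed point indices.

Pull back the Thom class of the diagonal in $E\times_BE$ by
$(\mathrm{id},\phi)$. We get a class $\vartheta\in H^n(E,E\setminus\Sec)$ whose
image in $H^n(E)$ is $e(T)$. The product $\vartheta\frown[E_z]$ is a $k$-dimensional
class of a regular neighborhood of $\Sec$. Since $\dim\Sec\le k$, it is represented
by a unique simplicial cycle of $\Sec$.

Near the interior of a $k$-dimensional $0$-section $x$, the class $\vartheta$ is
$\ind(x)$ times the Thom class of $x$. No sign arises, because $n$ is even. Hence
this cycle is
\begin{equation}\label{indcycle}
\sum_\sigma z_\sigma\sum_x\ind(x)\,x .
\end{equation}

To compute the indices, extend the weights to a function $w$ that is affine on
simplices, and put $\ell((y_i))=\sum_iw(y_i)$ on $F_\sigma$. The function $\ell$ is
affine on cells and injective on vertices. By the Cauchy--Schwarz inequality,
$\ell\circ\phi_\sigma\ge\ell$.

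Let $\theta$ differ from the values of $\ell$ at the vertices. Then $\phi_\sigma$
maps the polyhedron $Y=\{\ell\ge\theta\}$ to itself and is homotopic to the
identity there, by the straight-line homotopy. The Lefschetz--Hopf theorem gives
\[
\sum_{\ell(x)>\theta}\ind(x)=\chi(Y)=\sum_{a\subset Y}(-1)^{\dim a}.
\]
In the last sum $a$ runs over whole cells of $F_\sigma$, since a cell cut by the
level $\theta$ contributes two cells of opposite parity. Therefore $\ind(x)$ is
the sum of $(-1)^{\dim a}$ over the cells $a$ whose lowest vertex is $x$.

Now choose the order of the weights uniformly at random. The lowest vertex of a
cell $\prod\tau_i$ is then uniformly distributed among its vertices, so
$\Ex\ind(x)=K(x)$. Averaging (\ref{indcycle}) proves the proposition.
\end{proof}

\section{Linear algebra of crossing matrices}\label{algebra}

In this section $n=2$. Write $\bar A=\Ex A$.

\p{The Thom rule defined by routes.}
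Let $U_v$ be the uniform distribution on the beads at $v$. For a $0$-section $vw$
over an edge $ij$, take a route between independent uniform beads at $v$ and $w$.
For an oriented edge $\epsilon$ of $F_{ij}$ let $g_{vw}(\epsilon)$ be the expected
signed number of crossings of $\epsilon$ by this route. Define $U_{vw}$ to be
$U_v$ on $E_i$, to be $U_w$ on $E_j$, and to be $g_{vw}(\epsilon)$ on
$ij\times\epsilon$. Routes stay in $D_{vw}$, so this cochain lies in $C_{vw}(ij)$.

For a positively oriented $2$-cell $a$, the number $g_{vw}(\partial a)$ is the
expected number of entries into $a$ minus the expected number of exits. Thus
\[
g_{vw}(\partial a)=U_w(\pr_*a)-U_v(\pr_*a).
\]
By (\ref{bd}) this says that $U_{vw}$ is a cocycle. Lemma~\ref{ext} extends these
data to a Thom rule. Let $\mathbf e(x)=\la U_x,x\ra$ be its Euler cochain.

\begin{lemma}\label{cross}
For any $0$-section $x=(v_0,\dots,v_k)$, any ray at $x$, and $i<j<l$,
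\[
\mathbf e(v_iv_jv_l)=\bar A_{ij}+\bar A_{jl}-\bar A_{il}.
\]
\end{lemma}

\begin{proof}
A ray at $x$ projects to a ray at each face of $x$, so we may assume $k=2$. Let
$R$ be the ray, regarded as a chain, and let $y$ be its end. By (\ref{bd}),
\[
0=\la\delta U_x,\sigma\times R\ra
=\bar A_{12}-\bar A_{02}+\bar A_{01}+\la U_x,y\ra-\la U_x,x\ra .
\]
Here $\la U_x,y\ra=0$, because $y$ does not touch $x$.
\end{proof}

\p{Powers of a constant form.}
On the simplex $x$, with barycentric coordinates $t_i$, put
\[
\psi_x=2\sum_{i<j}\bar A_{ij}\,dt_i\wedge dt_j .
\]

\begin{lemma}\label{pf}
The forms $\psi_x$ do not depend on the rays. They glue to a closed piecewise
polynomial form $\psi$ on $\Sec$ whose integrals over triangles give $\mathbf e$.
For $\dim x=2h$ we have $\int_x\psi^h=\mathbf e_h(x)$.
\end{lemma}

\begin{proof}
On the simplex with vertices $0,\dots,m$,
\begin{equation}\label{vol}
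\int dt_0\wedge\dots\wedge\widehat{dt_j}\wedge\dots\wedge dt_m=\frac{(-1)^j}{m!}.
\end{equation}
By the case $m=2$ and Lemma~\ref{cross}, the integral of $\psi_x$ over any
triangle of $x$ is the value of $\mathbf e$ on that triangle. A constant $2$-form
on a simplex is determined by these integrals. This proves the first two
assertions.

For $\dim x=2h$, the definition of the Pfaffian gives
\[
\psi_x^h=2^hh!\sum_j\Pf\bar A_{\hat\jmath}\
dt_0\wedge\dots\wedge\widehat{dt_j}\wedge\dots\wedge dt_{2h}.
\]
By (\ref{vol}) its integral is $\frac{2^hh!}{(2h)!}\Pf^\circ\bar A$. Each monomial
of $\Pf^\circ A$ is a product of entries with disjoint pairs of indices. Such
entries are independent, so $\Pf^\circ\bar A=\Ex\Pf^\circ A$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{surf}}\label{proof}

Every ingredient of the formulas is determined by one elementary bundle and is
invariant under its isomorphisms. It remains to identify the classes. Note that a
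rational cochain which agrees with a cohomology class on all cycles vanishes on
boundaries. It is therefore a cocycle representing that class.

\p{Theorem \ref{main}(a).}
Pull $\pi$ back along $\pi|_\Sec\colon\Sec\to B$. This map is injective on each
simplex, so the pullback $E'\to\Sec$ is a simplicial $n$-manifold bundle, with
$E'_x=E_{\pi x}$. It has a diagonal section $\Delta$, sending $x$ to the
$0$-section $x$ of $E'_x$. If $T'$ is its vertical tangent microbundle, then
$\Delta^*T'=T|_\Sec$.

By the definition of a Thom rule, the $U_x$ glue to a cocycle $U$ on $E'$
representing the Thom class of $\Delta$. Hence $\mathbf e=\Delta^*U$ represents
$e(T)|_\Sec$.

For a $d$-cycle $z$ of $\Sec$, Proposition~\ref{pont} applied to $E'$ gives
\[
\la\mathbf c,z\ra=\la U,Z_f(z)\ra=\la U\smile c(T'),[E'_z]\ra
=\la\Delta^*c(T'),z\ra .
\]
The last equality is the Thom isomorphism, and it has no sign because $d$ is even.
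So $\mathbf c$ represents $c(T)|_\Sec$.

\p{Theorem \ref{main}(b) and (c).}\label{partb}
The first function in (b) is $\la1,Z_f(\sigma)\ra$. By Proposition~\ref{pont} its
value on a cycle $z$ is $\la c(T),[E_z]\ra=\la\kappa_c,z\ra$.

Let $\boldsymbol\gamma$ be any cocycle representing $\gamma(T)|_\Sec$. By
Proposition~\ref{euler} the value of the second function on $z$ is
$\la e(T)\gamma(T),[E_z]\ra=\la\kappa_{e\gamma},z\ra$. This proves (b).

In the suspension, $B^+$ is a subcomplex of $\Sec$. So (c) follows from (a) and
Lemma~\ref{susp}. \qed

\p{Theorem \ref{surf}(a) and (b).}
By Theorem~\ref{main}(a) and Lemma~\ref{pf}, the form $\psi$ represents
$e(T)|_\Sec$. The simplicial de Rham isomorphism is multiplicative. So the cochain
$\mathbf e_h$, obtained by integrating $\psi^h$, is a cocycle representing
$e(T)^h|_\Sec$. It is independent of the rays by Lemma~\ref{pf}. Part (b) follows
from \S\ref{partb} with $\boldsymbol\gamma=\mathbf e_h$.

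\p{Theorem \ref{surf}(c).}
Fix a $0$-section $y=(y_0,\dots,y_{2h})$ of the circle bundle $E$ over $\sigma$.
Read the colors of the edges of its generic fiber in the positive direction,
starting from $y$. This gives a word representing $\mathcal N$. Deleting colors
from this word gives the words of the faces \cite[Section~3]{MS}. In particular,
the letters $i$ correspond to the edges $\epsilon$ of $E_i$, and hence to the
beads $\epsilon*i^+$ at $i^+$.

As a ray at the pole take the path
\[
(0^+,1^+,2^+,\dots),\quad(y_0,1^+,2^+,\dots),\quad(y_0,y_1,2^+,\dots),
\quad\dots,\quad y .
\]

For $i<j$ the generic fiber of $C^+$ over $ij$ consists of a central disc and a
ring. The central disc is formed by the triangles $(\epsilon*i^+)\times j^+$,
which are the beads at $i^+$. The ring has a square for each letter $i$ and a
triangle for each letter $j$, in the order of the word. Its triangles are the
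beads at $j^+$. The circle $\partial D_{i^+j^+}$ runs through the cells of the
ring.

A bead at $i^+$ is adjacent to exactly one cell of the ring, the square of the
same letter. So a route steps into this square and then follows the ring. It can
meet the projected ray only at the beginning of the word.

Denote by $b_i$ also the position of the chosen letter $i$ in the word. If
$b_i<b_j$, the two arcs give $A_{ij}=0$ and $A_{ij}=-1$. If $b_i>b_j$, they give
$1$ and $0$. So for fixed beads the expectation of $A_{ij}$ is
$-\frac12S_{ij}$, where $S_{ij}=\operatorname{sgn}(b_j-b_i)$. Since the routes are
conditionally independent,
\[
\Ex\Pf^\circ A=\bigl(-\tfrac12\bigr)^h\,\Ex\Pf^\circ S .
\]

The number $\Pf^\circ S$ is the Pfaffian of $S$ bordered by a row of ones, so it
is alternating under permutations of the colors. It equals $1$ when
$b_0<\dots<b_{2h}$, because then every $\Pf S_{\hat\jmath}$ equals $1$. Hence it
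is the sign of the permutation formed by the chosen letters. Its expectation is
$P(\mathcal N)$, which proves (c). \qed

\section{Notes}\label{notes}

\p{}
Two cases of Theorem~\ref{surf}(b) are worth writing out. For a surface bundle
over a closed oriented surface, the signature of the total space is
$\frac13\la\kappa_{e^2},[B]\ra$. Thus
\[
\operatorname{sign}E=\frac13\sum_\sigma\pm\sum_xK(x)\,
\Ex\,(A_{01}+A_{12}-A_{02}),
\]
where the sign compares the order of the triangle $\sigma$ with the orientation of
$B$.

The structure group of an oriented $S^2$-bundle reduces to $SO(3)$. So
$e(T)^2=\pi^*p_1$ and $\kappa_{e^{2m+1}}=2p_1^m$. In particular,
\[
\sigma\mapsto\frac16\sum_xK(x)\ \Ex\,\Pf^\circ A(x),\qquad\dim\sigma=4,
\]
is a local formula for $p_1$ of triangulated $S^2$-bundles.

\p{}
For fixed $n$ and fixed degree, the formulas that involve only $e$ can be
evaluated in time polynomial in the size of the elementary bundle. With the
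canonical Thom rule they need a bounded number of Moore--Penrose inverses for each
$0$-section. For surfaces it is enough to count shortest paths.

The remaining formulas are as explicit as the link formula $f$ inserted into them.
We do not give a new link formula, and those of \cite{G2} for the higher
Pontryagin classes are algorithmic but very inefficient.

\p{}
The rational characteristic classes of oriented PL bundles with fiber $S^1$, $S^2$
or $S^3$ are polynomials in $e$ and $p_1$. For $S^3$ this follows from Hatcher's
theorem \cite{Ha}. So for these fibers Theorem~\ref{main}(c) gives local formulas
for all rational characteristic classes. For other fibers we make no claim about
classes beyond those listed in Theorem~\ref{main}.

\begin{thebibliography}{ERW}

\bibitem[Ba]{Ba} T.~Banchoff, Critical points and curvature for embedded
polyhedra, \emph{J. Differential Geom.} 1 (1967).

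\bibitem[BG]{BG} J.~Becker, D.~Gottlieb, The transfer map and fiber bundles,
\emph{Topology} 14 (1975).

\bibitem[ERW]{ERW} J.~Ebert, O.~Randal-Williams, Generalised
Miller--Morita--Mumford classes for block bundles and topological bundles,
\emph{Algebr. Geom. Topol.} 14 (2014).

\bibitem[G1]{G1} A.~Gaifullin, Local formulae for combinatorial Pontryagin
classes, \emph{Izv. Math.} 68:5 (2004), 861--910.

\bibitem[G2]{G2} A.~Gaifullin, The construction of combinatorial manifolds with
prescribed sets of links of vertices, \emph{Izv. Math.} 72:5 (2008);
arXiv:0801.4741.

\bibitem[G3]{G3} A.~Gaifullin, The manifold of isospectral symmetric tridiagonal
matrices and realization of cycles by aspherical manifolds, \emph{Proc. Steklov
Inst. Math.} 263 (2008).

\bibitem[GG]{GG} A.~Gaifullin, D.~Gorodkov, An explicit local combinatorial
formula for the first Pontryagin class, \emph{Russian Math. Surveys} 74:6 (2019).

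\bibitem[Ha]{Ha} A.~Hatcher, A proof of the Smale conjecture,
$\mathrm{Diff}(S^3)\simeq O(4)$, \emph{Ann. of Math.} 117 (1983).

\bibitem[Ig]{Ig} K.~Igusa, Combinatorial Miller--Morita--Mumford classes and
Witten cycles, \emph{Algebr. Geom. Topol.} 4 (2004), 473--520.

\bibitem[LR]{LR} N.~Levitt, C.~Rourke, The existence of combinatorial formulae for
characteristic classes, \emph{Trans. Amer. Math. Soc.} 239 (1978).

\bibitem[M1]{M1} N.~Mn\"ev, Minimal triangulations of circle bundles, circular
permutations, and the binary Chern cocycle, \emph{Zap. Nauchn. Sem. POMI} 481
(2019), 87--107.

\bibitem[M2]{M2} N.~Mn\"ev, A note on a local combinatorial formula for the Euler
class of a PL spherical fiber bundle, \emph{Zap. Nauchn. Sem. POMI} 507 (2021),
35--58.

\bibitem[M3]{M3} N.~Mn\"ev, $K(\Z,2)$ out of circular permutations,
arXiv:2406.01625.

\bibitem[MS]{MS} N.~Mn\"ev, G.~Sharygin, On local combinatorial formulas for Chern
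classes of a triangulated circle bundle, \emph{J. Math. Sci.} 224 (2017),
304--327; arXiv:1608.04708.

\bibitem[Pa]{Pa} G.~Panina, An elementary approach to local combinatorial formulae
for the Euler class of a PL spherical fibre bundle, \emph{Sb. Math.} 214:3 (2023),
429--443.

\bibitem[Po]{Po} P.~Polyakov, Crossed simplicial groups and combinatorial formulas
for characteristic classes, arXiv:2612.08043.

\end{thebibliography}
\end{document}
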